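\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vl}{\vec{\lambda}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title{A Short Proof of the Contour Integral Formulas\\ for PushASEP on the Ring}
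\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Saenz expressed the generating function of the configuration and the current of the PushASEP on a ring in three ways: as an $(N+1)$-fold contour integral, as a 1-fold integral, and as a finite sum over Bethe roots.
We give a short, self-contained proof of their theorem.
We first compute the probability of each winding number, where the initial condition is a sum over affine permutations in which only the identity can contribute.
Both integrals then follow by summing a geometric series.
The proof treats all densities at once.
\end{abstract}

\section{Introduction}

\subsection{Description of the model}

Fix integers $1\le N<L$ and rates $p,q\ge0$ with $p+q=1$.
In the \emph{PushASEP on the ring} $\Z/L\Z$, there are $N$ particles on distinct sites, driven by independent exponential clocks.
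\begin{itemize}
\item At rate $p$, a particle steps to the right, provided that the site there is empty.
\item At rate $q$, a particle steps to the left, together with the unbroken string of particles immediately to its left.
\end{itemize}
The configuration $X(t)$ lies in $\cX=\{(x_1,\dots,x_N)\in\Z^N: 0\le x_1<\dots<x_N<L\}$.
The \emph{global current} $Q(t)$ is the number of right steps minus the number of left steps made by all particles up to time $t$.
For a starting configuration $Y$ and $|\zeta|=1$, we study
\begin{equation}
g(Y,X;\zeta;t)=\sum_{n\in\Z}\zeta^n\,\Prob_Y\big(X(t)=X,\ Q(t)=n\big).
\end{equation}
It solves a master equation $\partial_tg=\cH_\zeta g$ in the variable $X$; see Section~\ref{s:master}.

\subsection{Background and literature}

On the line, Sch\"utz \cite{Sch97} found a determinantal transition probability for the TASEP ($q=0$), and Borodin and Ferrari \cite{BF08} extended it to the PushASEP.
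On the ring, Priezzhev \cite{Pri03} wrote the TASEP transition probability as a series of determinants indexed by winding numbers.
Baik and Liu \cite[Proposition~5.1]{BL18} obtained a single contour integral for the TASEP with its winding recorded, and Liu, Saenz and Wang \cite{LSW20} treated the ASEP.
Contour integrals and sums over Bethe roots are related through residues in work of Povolotsky and Priezzhev \cite{PP07} and of Prolhac \cite{Pro20}.
The solutions of the Bethe equations are counted in \cite{IM25} for the TASEP and in \cite{Iwa26} for the ASEP.

The closest work is that of Li and Saenz \cite{LS25}, whose main theorem gives three formulas for $g$.
They verify the initial condition on an $(N+1)$-fold integral, and then remove its variables one at a time.
At each step the denominator that couples the variables has a moving zero, which must be located and whose residue must be estimated.
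Further arguments, using Fuss--Catalan series, deal with the stationary term and with a double root.
An expansion of $g$ over winding numbers is deduced from the theorem afterwards.
We start from that expansion and proceed in the opposite direction.

\subsection{New results}

Our contribution is a new proof of the theorem of Li and Saenz, which we now state.
Put $|X|=x_1+\dots+x_N$ and, for $\vw=(w_1,\dots,w_N)$,
\begin{equation}\label{e:defs}
\begin{gathered}
a(w)=1-w^{-1},\qquad \phi(w)=w^La(w)^N=w^{L-N}(w-1)^N,\qquad q_z(w)=1-\frac{z^L}{\phi(w)},\\
\theta=\theta_z(\vw)=(-1)^{N-1}z^{-L}\prod_{j=1}^Na(w_j),\qquad p_z(\vw)=1-\zeta^L\theta_z(\vw),\\
u_{\vw}(X)=\det\big[a(w_j)^{j-i}w_j^{-x_i}\big]_{i,j=1}^N,\qquad h_{\vw}(Y)=\prod_{j=1}^Nw_j^{y_j},\\
E(\vw)=\sum_{j=1}^N(pw_j+qw_j^{-1}-1),\qquad F(\vw)=h_{\vw}(Y)\,u_{\vw}(X)\,e^{tE(\vw)},\\
\kappa(w)=\frac{w-1}{Lw-(L-N)},\qquad r(\vw)=L-\sum_{j=1}^N\frac{L}{Lw_j-(L-N)}.
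\end{gathered}
\end{equation}
For $z\neq0$, let $\cQ(z)$ be the set of zeros of $q_z$.
Let $\cR(\zeta)$ be the set of pairs $(z,\vl)$ such that $z\ne0$, the entries of $\vl\in\cQ(z)^N$ are distinct, and $p_z(\vl)=0$.
Tuples with a repeated entry have $F=0$, and we omit them from any sum that involves $1/p_z$.

Write $C_s$ for the counterclockwise circle $|w|=s$.
All contour integrals carry a factor $1/(2\pi\mathrm{i})$ for each variable.
We use $\oint_{\epsilon'}^{R'}=\oint_{C_{R'}}-\oint_{C_{\epsilon'}}$ and $\Gamma=C_R-C_{\epsilon_1}-(1+C_{\epsilon_2})$, where
\begin{equation}\label{e:radii}
\begin{gathered}
R'=(\epsilon')^{-\beta_0},\qquad R=(R')^{\beta},\qquad \epsilon_1=(\epsilon')^{\beta_1},\qquad \epsilon_2=(\epsilon')^{\beta_2},\\
\beta>1,\qquad \frac{L}{L-N}<\beta_1<\frac{L}{N}\,\beta_0,\qquad \frac LN<\beta_2<\frac{L}{N-1}.
\end{gathered}
\end{equation}
The exponents are fixed, and the last upper bound is void when $N=1$.

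\begin{theorem}[Li--Saenz]\label{t:main}
Let $X,Y\in\cX$, $t\ge0$ and $|\zeta|=1$, and put $u_0(\zeta)=\binom LN^{-1}\one(\zeta^L=1)$.
For all sufficiently small $\epsilon'$,
\begin{subequations}
\begin{align}
\zeta^{|Y|-|X|}g(Y,X;\zeta;t)
&=\oint_{\epsilon'}^{R'}\frac{\dd z}{z}\int_{\Gamma^N}\frac{F(\vw)}{p_z(\vw)}\prod_{j=1}^N\frac{\dd w_j}{w_j\,q_z(w_j)}\label{e:A}\\
&=u_0(\zeta)+\oint_{\epsilon'}^{R'}\frac{\dd z}{z}\sum_{\vl\in\cQ(z)^N}\frac{F(\vl)}{p_z(\vl)}\prod_{j=1}^N\kappa(\lambda_j)\label{e:B}\\
&=u_0(\zeta)+\sum_{(z,\vl)\in\cR(\zeta)}\frac{F(\vl)}{r(\vl)}\prod_{j=1}^N\kappa(\lambda_j).\label{e:C}
\end{align}
\end{subequations}
The last equality holds for $\zeta$ outside a finite set that depends only on $L$ and $N$, and its sum is finite.
For $(z,\vl)\in\cR(\zeta)$, the function $X\mapsto\zeta^{|X|}u_{\vl}(X)$ is an eigenfunction of $\cH_\zeta$ with eigenvalue $E(\vl)$.
\end{theorem}

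\begin{remark}
This is \cite[Theorem~3.1]{LS25}, together with Theorems~1.1 and~1.2 there; we use the numbering of the arXiv version.
Three points help in comparing the statements.
\begin{enumerate}
\item Their radii are the case $\beta_0=1$, which forces $2N<L$, and they discuss the other densities in remarks. Taking $\beta_0$ large covers every $N<L$.
\item Each $\vl$ occurs in \eqref{e:C} with $L$ values of $z$. Their sum over Bethe roots has to be read with this multiplicity, which is also what their residue computation produces. For example, when $N=1$ there are $L$ roots, while $\kappa/r=L^{-2}$.
\item We have moved the phase $\zeta^{|X|-|Y|}$ to the left side, so it applies to $u_0$ as well, as in their Proposition~4.1. They define $u_0$ by an integral over $C_{\epsilon'}$. Proposition~\ref{p:B} proves that version too, and Remark~\ref{r:u0} corrects their assertion that this integral is continuous on the whole unit circle.
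\end{enumerate}
\end{remark}

The idea of the proof is that relabelling the particles cyclically multiplies a Bethe function by $\theta$.
So the denominator $p_z=1-\zeta^L\theta$ is what results from summing a geometric series over winding numbers.
Each term of that series is free of the coupling, and it can be read either as an integral over $\Gamma^N$ or as a sum over roots.
The two readings give \eqref{e:A} and \eqref{e:B}, with no induction on the variables and no moving pole.

Several ingredients are known.
The row operations in Lemma~\ref{l:bethe} are the usual ones for the TASEP \cite{GM05,BL18}.
The formula for a fixed winding number in Proposition~\ref{p:images} is due to \cite{BL18} for $q=0$ and to \cite{LS25} in general.
Its expansion over affine permutations is essentially the series of \cite{Pri03}, and is an analogue of the reflection principle of \cite{GZ92}.
In Lemma~\ref{l:stationary}, the sum over roots of unity is taken from \cite{LS25}, and the contour integral for the roots near $1$ goes back to \cite{DL98}.
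What we add is the order of the argument, the support argument for the initial condition (Proposition~\ref{p:delta}), and the degree count in Proposition~\ref{p:A}.
No result from these papers is assumed.

\subsection{Outline of the paper}

Section~\ref{s:prelim} sets up the process with winding, its Bethe functions and the initial condition.
Section~\ref{s:results} expands $g$ over winding numbers.
Section~\ref{s:contours} derives the three formulas from this expansion.

\section{Preliminaries}\label{s:prelim}

\subsection{Definitions and notations}

Since $\phi'(w)/\phi(w)=1/(w\kappa(w))$, the set $\cQ(z)$ consists of $L$ simple roots unless $z^L=\phi(1-N/L)$.
We call these $L$ values of $z$ \emph{critical}.
Near any other $z\neq0$ the roots $\lambda$ are holomorphic in $z$, with $\lambda q_z'(\lambda)=1/\kappa(\lambda)$ and $z\,\partial_z\log\lambda=L\kappa(\lambda)$.
For $\vl\in\cQ(z)^N$ we have $a(\lambda_j)^N=z^L\lambda_j^{-L}$, and therefore
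\begin{equation}\label{e:theta}
\theta_z(\vl)^N=\prod_{j=1}^N\lambda_j^{-L},\qquad
-z\,\frac{\dd}{\dd z}\log\theta_z\big(\vl(z)\big)=\frac{L^2}{N}\sum_{j=1}^N\kappa(\lambda_j)=r(\vl).
\end{equation}

We always take $\epsilon'$ so small that $C_{\epsilon'}$ and $C_{R'}$ contain no critical point and the next lemma applies.
Let $T=(1+C_{\epsilon_2})^N$, which is one of the tori making up $\Gamma^N$.

\begin{lemma}\label{l:radii}
For small $\epsilon'$ the following inequalities hold.
\begin{enumerate}
\item[(i)] Let $|z|\in\{\epsilon',R'\}$. Then $|\phi(w)|>|z|^L$ for $|w|\ge R$, and $|\phi(w)|<|z|^L$ for $|w|\le\epsilon_1$ and for $|w-1|\le\epsilon_2$.
\item[(ii)] $|\theta|<1$ on $C_{R'}\times\Gamma^N$ and on $C_{\epsilon'}\times T$, while $|\theta|>1$ on $C_{\epsilon'}\times(\Gamma^N\setminus T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to factors $1+o(1)$, in the three regions of (i) we have $|\phi|\ge R^L$, $|\phi|\le\epsilon_1^{L-N}$ and $|\phi|\le\epsilon_2^N$, and on their boundaries $|a|$ equals $1$, $\epsilon_1^{-1}$ and $\epsilon_2$.
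So on the three sets of (ii), $|\theta|$ is at most $(\epsilon')^{\beta_0L-\beta_1N}$, equal to $(\epsilon')^{\beta_2N-L}$, and at least $(\epsilon')^{\beta_2(N-1)-L}$.
Now apply \eqref{e:radii}.
\end{proof}

By (i), the region bounded by $\Gamma$ contains $\cQ(z)$ and avoids $0$ and $1$.
Hence, for $|z|\in\{\epsilon',R'\}$ and $f$ holomorphic on $(\C\setminus\{0,1\})^N$, the residue theorem gives
\begin{equation}\label{e:bracket}
\langle f\rangle_z:=\int_{\Gamma^N}f(\vw)\prod_{j=1}^N\frac{\dd w_j}{w_j\,q_z(w_j)}=\sum_{\vl\in\cQ(z)^N}f(\vl)\prod_{j=1}^N\kappa(\lambda_j).
\end{equation}

\subsection{Master equation with winding}\label{s:master}

Let $\tX$ be the set of strictly increasing integer sequences $X=(x_i)_{i\in\Z}$ with $x_{i+N}=x_i+L$.
We view $\cX$ as a subset of $\tX$ by periodic extension.
The shift $(\tau X)_i=x_{i+1}$ satisfies $|\tau X|=|X|+L$.
The PushASEP lifts to a Markov chain $\widetilde X(t)$ on $\tX$, started from $Y$, with $Q(t)=|\widetilde X(t)|-|Y|$.
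The lifts of $X\in\cX$ are the sequences $\tau^mX$, so
\begin{equation}\label{e:lift}
\zeta^{|Y|-|X|}g(Y,X;\zeta;t)=\sum_{m\in\Z}\zeta^{Lm}\,\Prob_Y\big(\widetilde X(t)=\tau^mX\big).
\end{equation}

Let $e_i$ be the indicator sequence of $i+N\Z$.
A \emph{cluster} is a maximal string of adjacent particles, and $k(i)$ denotes the index of the rightmost particle in the cluster of particle $i$.
Note that $k(i)<i+N$, because $N<L$.
A right jump into $X$ is made by the leftmost particle of one of its clusters.
A left jump into $X$ has moved the particles $i,\dots,k(i)$ for some $i$.
The total rate of leaving $X$ is $p$ per cluster plus $q$ per particle.
So the forward operator is
\begin{equation}\label{e:H}
Hf(X)=p\sum_{\substack{1\le i\le N\\ x_i-x_{i-1}>1}}\big[f(X-e_i)-f(X)\big]+q\sum_{i=1}^N\big[f(X+e_i+\dots+e_{k(i)})-f(X)\big].
\end{equation}
As the rates are bounded,
\begin{equation}\label{e:exp}
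\Prob_Y\big(\widetilde X(t)=X\big)=\sum_{n\ge0}\frac{t^n}{n!}\,(H^n\one_{\{Y\}})(X).
\end{equation}
Functions on $\cX$ are the same as $\tau$-invariant functions on $\tX$.
By \eqref{e:lift}, the operator in the master equation for $g$ is $\cH_\zeta f=\zeta^{|\cdot|}H(\zeta^{-|\cdot|}f)$.

\subsection{Bethe Ansatz}

\begin{lemma}\label{l:bethe}
Let $z\neq0$ and $\vl\in\cQ(z)^N$. Then, on $\tX$,
\[
u_{\vl}(\tau X)=\theta_z(\vl)\,u_{\vl}(X),\qquad Hu_{\vl}=E(\vl)\,u_{\vl}.
\]
If the entries of $\vl$ are distinct, then $u_{\vl}$ is not identically zero.
\end{lemma}

\begin{proof}
The determinant $u=u_{\vl}$ makes sense for any sequence with $x_{i+N}=x_i+L$, increasing or not.
Its rows are $v_1,\dots,v_N$, where $v_i=(a(\lambda_j)^{j-i}\lambda_j^{-x_i})_{j=1}^N$ for $i\in\Z$.
Since $\phi(\lambda_j)=z^L$, we have $v_{i+N}=z^{-L}v_i$.
The matrix for $\tau X$ has rows $v_2,\dots,v_{N+1}$, with column $j$ multiplied by $a(\lambda_j)$.
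This gives the first identity.

The difference $u(X-e_i)-u(X)$ is the determinant in which row $i$ is multiplied entrywise by $\lambda_j-1=\lambda_ja(\lambda_j)$.
If $x_i=x_{i-1}+1$, the new row is $v_{i-1}$, a multiple of another row. Thus
\begin{equation}\label{e:bc}
u(X-e_i)=u(X)\qquad\text{whenever }x_i=x_{i-1}+1.
\end{equation}
So for $f=u$ the restriction in the first sum of \eqref{e:H} may be dropped.
Applying \eqref{e:bc} with the indices $k(i),k(i)-1,\dots,i+1$ in turn gives $u(X+e_i+\dots+e_{k(i)})=u(X+e_i)$.
Hence
\[
Hu(X)=\sum_{i=1}^N\big[p\,u(X-e_i)+q\,u(X+e_i)-u(X)\big]=E(\vl)\,u(X),
\]
because $u$ is a linear combination of the functions $\prod_i\lambda_{\sigma(i)}^{-x_i}$, $\sigma\in S_N$.
Finally, $u(0,1,\dots,N-1)$ is a non-zero multiple of the Vandermonde determinant of the numbers $(\lambda_j-1)^{-1}$.
\end{proof}

\subsection{Delta basis}

\begin{proposition}\label{p:delta}
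For $X,Y\in\tX$ and $C\in\{C_{\epsilon'},C_{R'}\}$,
\[
\oint_C\frac{\dd z}{z}\,\big\langle h_{\vw}(Y)\,u_{\vw}(X)\big\rangle_z=\one(X=Y).
\]
\end{proposition}

\begin{proof}
For $i,j\in\Z$, let
\[
M(i,j)=\oint_{C_R}a(w)^{j-i}w^{y_j-x_i}\frac{\dd w}{w}
=\text{the coefficient of $v^{y_j-x_i}$ in the power series $(1-v)^{j-i}$}.
\]
Then $M(i+N,j+N)=M(i,j)$ and $M(j,j)=\one(x_j=y_j)$.
If $M(i,j)\ne0$, then $y_j-x_i\ge0$, and also $y_j-x_i\le j-i$ in the case $i\le j$.
Since $X$ is strictly increasing, $M(i,j)\neq0$ therefore implies
\begin{equation}\label{e:support}
x_{j+1}\le y_j\quad\text{if }i>j,\qquad\qquad y_j\le x_j\quad\text{if }i\le j.
\end{equation}

By Lemma~\ref{l:radii}(i), $1/q_z$ equals $\sum_{k\ge0}(z^L/\phi)^k$ on $C_R$ and $-\sum_{k<0}(z^L/\phi)^k$ on the two small circles of $\Gamma$.
Once the series is expanded, the only finite poles are $0$ and $1$, so the two small circles can be merged into $C_R$.
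This gives the absolutely convergent expansion
\[
\int_\Gamma a(w)^{j-i}w^{y_j-x_i}\frac{\dd w}{w\,q_z(w)}=\sum_{k\in\Z}z^{Lk}M(i+kN,j).
\]
By linearity in the columns, $\langle h_{\vw}(Y)u_{\vw}(X)\rangle_z$ is the $N\times N$ determinant of these series.
Its constant term in $z$ is
\[
\sum_{\sigma\in S_N}\sgn(\sigma)\sum_{k_1+\dots+k_N=0}\ \prod_{j=1}^NM(i_j,j),\qquad i_j=\sigma(j)+k_jN.
\]
Consider a non-zero term, and extend its indices by $i_{j+N}=i_j+N$.
The displacement $i_j-j$ is then $N$-periodic, with sum zero over a period.
Unless it vanishes identically, there is a $j$ with $i_j>j$ and $i_{j+1}\le j+1$.
For this $j$, \eqref{e:support} gives
\[
x_{j+1}\le y_j<y_{j+1}\le x_{j+1},
\]
which is impossible.
So the constant term equals $\prod_{j=1}^NM(j,j)=\one(X=Y)$.
\end{proof}

\section{Results}\label{s:results}

All three formulas come from the following expansion.

\begin{proposition}\label{p:images}
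For $X,Y\in\cX$, $m\in\Z$ and $C\in\{C_{\epsilon'},C_{R'}\}$,
\begin{equation}\label{e:winding}
\Prob_Y\big(\widetilde X(t)=\tau^mX\big)=\oint_C\frac{\dd z}{z}\,\langle\theta^mF\rangle_z.
\end{equation}
Consequently,
\begin{equation}\label{e:images}
\zeta^{|Y|-|X|}g(Y,X;\zeta;t)=\sum_{m\ge0}\oint_{C_{R'}}\frac{\dd z}{z}\,\big\langle(\zeta^L\theta)^mF\big\rangle_z+\sum_{m<0}\oint_{C_{\epsilon'}}\frac{\dd z}{z}\,\big\langle(\zeta^L\theta)^mF\big\rangle_z.
\end{equation}
\end{proposition}

\begin{proof}
Write the bracket in Proposition~\ref{p:delta} as a sum over roots, and apply $H^n$ in the variable $X$.
This is a finite linear combination of translates, and by Lemma~\ref{l:bethe} it inserts the factor $E(\vl)^n$.
Since $E(\vl)$ is bounded for $z\in C$, the series \eqref{e:exp} may be summed under the integral.
This proves \eqref{e:winding} with $m=0$ for every $X\in\tX$.
Replacing $X$ by $\tau^mX$ inserts $\theta^m$, again by Lemma~\ref{l:bethe}.
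Substituting into \eqref{e:lift} gives \eqref{e:images}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Formulas \eqref{e:A}, \eqref{e:B} and \eqref{e:C} are Propositions~\ref{p:A}, \ref{p:B} and~\ref{p:C} below.
If $(z,\vl)\in\cR(\zeta)$, then $\zeta^L\theta_z(\vl)=1$.
By Lemma~\ref{l:bethe}, the function $\zeta^{|X|}u_{\vl}(X)$ is then non-zero and $\tau$-invariant, and $\cH_\zeta$ multiplies it by $E(\vl)$.
\end{proof}

\section{Contour integrals and residues}\label{s:contours}

We sum the two series in \eqref{e:images} by means of
\begin{equation}\label{e:geom}
\sum_{m\ge0}(\zeta^L\theta)^m=\frac1{p_z}\quad\text{if }|\theta|<1,\qquad\qquad
\sum_{m<0}(\zeta^L\theta)^m=-\frac1{p_z}\quad\text{if }|\theta|>1.
\end{equation}
Every use of \eqref{e:geom} is on a compact set where the stated inequality is strict, so the convergence is uniform.
The required inequality can fail only when $|z|=\epsilon'$ and all $N$ variables are near $1$.
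In both readings of the bracket, we show that this part contributes nothing to \eqref{e:images}.

\subsection{The \texorpdfstring{$(N+1)$}{(N+1)}-fold integral}

\begin{proposition}\label{p:A}
Formula \eqref{e:A} holds for all $|\zeta|=1$ whenever the inequalities of Lemma~\ref{l:radii} hold.
\end{proposition}

\begin{proof}
We claim that, for every $m\in\Z$,
\begin{equation}\label{e:torus}
\oint_{C_{\epsilon'}}\frac{\dd z}{z}\int_T\theta^mF\,\prod_{j=1}^N\frac{\dd w_j}{w_j\,q_z(w_j)}=0.
\end{equation}
Expand the determinant in $F$, and write $1/q_z(w_j)=-\sum_{k_j\ge1}(\phi(w_j)/z^L)^{k_j}$.
Each term is a function of $\vw$ that is holomorphic for $|w_j-1|<1$, multiplied by
\[
z^{-L(m+k_1+\dots+k_N)}\prod_{j=1}^N(w_j-1)^{n_j},\qquad n_j=j-\sigma(j)+m+Nk_j .
\]
The $z$-integral vanishes unless $m+\sum_jk_j=0$, and in that case $\sum_jn_j=0$.
Then some $n_j$ is non-negative, so the $w_j$-integral vanishes.
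This proves \eqref{e:torus}.

Read the brackets in \eqref{e:images} as integrals.
By \eqref{e:torus}, we may delete $C_{\epsilon'}\times T$ from the terms with $m<0$.
Summing \eqref{e:torus} over $m\ge0$ with weights $\zeta^{Lm}$ shows that we may delete it from \eqref{e:A} as well.
On the remaining contours, Lemma~\ref{l:radii}(ii) and \eqref{e:geom} turn \eqref{e:images} into \eqref{e:A}.
\end{proof}

\subsection{The 1-fold integral and the function \texorpdfstring{$u_0$}{u0}}

As $z\to\infty$, all roots in $\cQ(z)$ tend to infinity.
As $z\to0$, there are $L-N$ roots tending to $0$, and the other $N$ form a set $\cQ_1(z)$ tending to $1$.
By \eqref{e:theta}, $|\theta_z(\vl)|=\prod_j|\lambda_j|^{-L/N}$.
So for small $\epsilon'$ and $\vl\in\cQ(z)^N$,
\begin{equation}\label{e:size}
|\theta_z(\vl)|<1\ \text{ if }|z|\ge R',\qquad
|\theta_z(\vl)|>1\ \text{ if }0<|z|\le\epsilon'\text{ and }\vl\notin\cQ_1(z)^N.
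\end{equation}
A tuple in $\cQ_1(z)^N$ with distinct entries is an ordering of $\cQ_1(z)$.
All such tuples have the same value of $\theta$, which we call $\Psi(z)$. Put
\[
S(z)=\sum_{\vl\in\cQ_1(z)^N}F(\vl)\prod_{j=1}^N\kappa(\lambda_j).
\]

\begin{lemma}\label{l:stationary}
The functions $S$ and $\Psi$ are holomorphic near $z=0$, with
\[
S(z)=(-1)^{N-1}z^L+O(z^{2L}),\qquad \Psi(z)=1+(-1)^N\binom LNz^L+O(z^{2L}).
\]
\end{lemma}

\begin{proof}
Both functions are symmetric in the roots of $\cQ_1(z)$, so they are holomorphic functions of $z^L$ on a punctured disc.
It suffices to find their leading terms.

Near $w=1$, the map $w\mapsto w^{L/N}a(w)$ is invertible, with derivative $1$ at $w=1$, and its $N$th power is $\phi$.
So $\cQ_1(z)$ has one root $\lambda$ for each solution $\xi$ of $\xi^N=z^L$, and this root satisfies $a(\lambda)\sim\xi$ and $\kappa(\lambda)\sim\xi/N$.
The product of the $N$ numbers $\xi$ is $(-1)^{N-1}z^L$.
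Hence $\Psi\to1$, and $\prod_j\kappa(\lambda_j)\sim(-1)^{N-1}N^{-N}z^L$ for every ordering of $\cQ_1(z)$.
Moreover $F(\vl)=\det[\xi_j^{\,j-i}]+o(1)$, since $E(\vl)\to0$ and every term of this determinant has modulus one.
Summed over all $(\xi_1,\dots,\xi_N)$, these determinants give $\det[\sum_\xi\xi^{j-i}]=N^N$.
This proves the expansion of $S$.

For $\Psi$, we use \eqref{e:theta} and expand $1/q_z=1+z^L/\phi+\cdots$:
\[
\frac{z\Psi'(z)}{\Psi(z)}=-\frac{L^2}{N}\oint_{1+C_{1/2}}\frac{\dd w}{w\,q_z(w)}
=-\frac{L^2}{N}\,z^L\Res_{w=1}\frac{1}{w^{L-N+1}(w-1)^N}+O(z^{2L}).
\]
The residue is $(-1)^{N-1}\binom{L-1}{N-1}$, and $\frac LN\binom{L-1}{N-1}=\binom LN$.
\end{proof}

\begin{proposition}\label{p:B}
Let $\epsilon'$ be small, independently of $\zeta$.
If $1-\zeta^L\Psi$ has no zero on $C_{\epsilon'}$, then \eqref{e:B} holds with $u_0(\zeta)$ replaced by
\[
U(\zeta)=\oint_{C_{\epsilon'}}\frac{\dd z}{z}\,\frac{S(z)}{1-\zeta^L\Psi(z)}.
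\]
For each fixed $\zeta$ and all small enough $\epsilon'$, the function $1-\zeta^L\Psi$ has no zero in $0<|z|\le\epsilon'$, and $U(\zeta)=u_0(\zeta)$.
\end{proposition}

\begin{proof}
Read the brackets in \eqref{e:images} as sums over roots.
For $m<0$, the tuples in $\cQ_1(z)^N$ contribute $\zeta^{Lm}\oint_{C_{\epsilon'}}\Psi^mS\,\dd z/z$, which is zero because $S(0)=0$ and $\Psi(0)=1$.
Delete these tuples, and sum over $m$ using \eqref{e:size} and \eqref{e:geom}.
The result is the integral in \eqref{e:B} with these tuples left out on $C_{\epsilon'}$.
Their contribution to that integral is $-U(\zeta)$, which proves the first statement.

Since $\Psi$ is not constant, the zeros of $1-\zeta^L\Psi$ are isolated.
So for small $\epsilon'$, $U(\zeta)$ is the value at $z=0$ of $S/(1-\zeta^L\Psi)$.
By Lemma~\ref{l:stationary}, this is $\binom LN^{-1}$ if $\zeta^L=1$ and $0$ otherwise.
\end{proof}

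\begin{remark}\label{r:u0}
This remark only compares conventions and is not used in the proof.
For fixed $\epsilon'$, $U$ is the function called $u_0$ in \cite[Lemma~4.6]{LS25}.
By the maximum principle, the real-analytic function $|\Psi|^2$ is not identically $1$ on $C_{\epsilon'}$.
So $U$ is defined for all but finitely many $\zeta$, and it is continuous wherever it is defined.
It need not extend continuously to the whole circle: for $N=1$ and $\zeta$ near $1$, it equals $L^{-1}F(\zeta)\one(|\phi(\zeta)|<(\epsilon')^L)$.

In \cite[Lemma~4.5]{LS25} the function is written differently, with the residues at $w_N\in\cQ_1(z)$ replaced by minus the residue at the zero of $p_z(\lambda_1,\dots,\lambda_{N-1},\cdot)$.
The two versions agree.
Indeed, all these poles lie in the annulus $\frac12|z|^{L/N}<|w_N-1|<2|z|^{L/N}$, on whose boundary $F$, $1/p_z$ and $1/q_z(w_N)$ are bounded.
Their total residue, weighted by $\prod_{j<N}\kappa(\lambda_j)$ and summed over $\lambda_1,\dots,\lambda_{N-1}\in\cQ_1(z)$, is thus a holomorphic function of $z$ of size $O(z^L)$.
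Its integral against $\dd z/z$ is zero.
\end{remark}

\subsection{Residues of the 1-fold integral}

Let $\cE$ be the set of $\zeta$ for which $p_z(\vl)=0$ has a solution with $z\ne0$ and $\vl\in\cQ(z)^N$ such that $z$ is critical or $r(\vl)=0$.
Here repeated entries are allowed.

\begin{proposition}\label{p:C}
The set $\cE$ is finite.
If $|\zeta|=1$ and $\zeta\notin\cE$, then $\cR(\zeta)$ is finite and \eqref{e:C} holds.
\end{proposition}

\begin{proof}
The product $\prod_{\vl\in\cQ(z)^N}r(\vl)$ is a symmetric rational function of the roots, hence a rational function of $z$.
It is not identically zero, because every factor tends to $L$ as $z\to\infty$.
So only finitely many pairs $(z,\vl)$ have $z$ critical or $r(\vl)=0$.
Each pair determines $\zeta^L$, so $\cE$ is finite.

Fix $\zeta\notin\cE$, take $\epsilon'$ as in the last sentence of Proposition~\ref{p:B}, and let $I(z)$ be the sum inside the integral \eqref{e:B}.
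It is symmetric in the roots, so it is single-valued.
Near a non-critical point the roots are holomorphic, and $I$ can be singular only where some $p_z(\vl(z))$ vanishes.
At such a zero, \eqref{e:theta} gives $z\frac{\dd}{\dd z}p_z(\vl(z))=r(\vl)\ne0$.
The zero is therefore simple, and the pair $(z,\vl)$ contributes $F(\vl)\prod_j\kappa(\lambda_j)/r(\vl)$ to the residue of $I(z)/z$.

Now let $z_0$ be critical.
Since $\zeta\notin\cE$, we can choose small disjoint closed discs around the points of $\cQ(z_0)$, avoiding $0$ and $1$, such that $p_z(\vw)\neq0$ whenever $z$ is near $z_0$ and all $w_j$ lie in the discs.
Let $\gamma$ be the boundary of their union.
For $z\ne z_0$ near $z_0$,
\[
I(z)=\int_{\gamma^N}\frac{F(\vw)}{p_z(\vw)}\prod_{j=1}^N\frac{\dd w_j}{w_j\,q_z(w_j)},
\]
and the right side is holomorphic at $z_0$.

By \eqref{e:size} and the choice of $\epsilon'$, every pair in $\cR(\zeta)$ has $\epsilon'<|z|<R'$.
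We have just seen that these values of $z$ cannot accumulate, so $\cR(\zeta)$ is finite.
The residue theorem on this annulus turns \eqref{e:B} into \eqref{e:C}.
\end{proof}

\end{document}
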